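\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}

\def\R{\mathbb{R}}
\def\RCD{\mathrm{RCD}}
\def\d{\mathrm{d}}
\def\sfd{\mathsf{d}}
\def\m{\mathfrak{m}}
\def\Per{\mathrm{Per}}
\def\eps{\varepsilon}
\DeclareMathOperator{\lip}{lip}

\title{Monotonicity formula and rigidity for perimeter minimizers in cones
by a single radial deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the monotonicity formula of Fiorani, Mondino and Semola
for perimeter minimizers in $\RCD(0,N)$ cones, and of its rigidity statement.
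Both follow from comparing the minimizer with its image under one explicit
bi-Lipschitz map.\\
The argument starts from the definition of perimeter and uses only elementary
integration theory. It applies to the cone over any compact metric measure space,
and it gives a quantitative form of the rigidity.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of
\cite{FMS}: for a perimeter minimizer in an $\RCD(0,N)$ metric measure cone, the
perimeter ratio of balls centered at the tip is non-decreasing, and it can be
constant only where the minimizer is conical.

We first recall the context and state the theorem, and then describe the argument
and its relation to earlier ones.
\medskip

The $\RCD(K,N)$ condition is a synthetic version, for metric measure spaces, of
the bounds $\mathrm{Ric}\ge K$ and $\dim\le N$. Cones enter the theory as tangent
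spaces of non-collapsed $\RCD$ spaces \cite{DPG}, and the cross sections of
$\RCD(0,N)$ cones are $\RCD(N-2,N-1)$ spaces \cite{Ketterer}. For this reason a
monotonicity formula on cones is enough, in \cite{FMS}, to estimate the dimension
of the singular strata of perimeter minimizers and to produce minimizing cones at
infinity. No knowledge of $\RCD$ spaces is needed to follow the proof below.

\subsection{Monotonicity Formula}

The cone $(C(X),\sfd_C,\m_C)$, its tip $O$ and the perimeter are defined in
Section \ref{sec:prelim}. We use the following notion of minimality.

\begin{definition}[Global Perimeter Minimizer]\label{def:min}
A Borel set $E\subset C(X)$ with finite perimeter in every ball is a
\emph{global perimeter minimizer} if
$$
\Per(E;B)\le \Per(F;B)
$$
whenever $B$ is an open ball, $F$ is a Borel set and $E\triangle F$ is contained
in a compact subset of $B$.
\end{definition}

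All these competitors are admissible in \cite[Definition 1.1]{FMS}, so global
minimizers in the sense of that paper satisfy Definition \ref{def:min}. We write
$C(A):=\{(t,x): t>0,\ x\in A\}$ for $A\subset X$, and $E^{(1)}$ for the set of
points where $E$ has density one.

\begin{theorem}[Monotonicity Formula]\label{thm:intro}
Let $N>1$, let $(X,\sfd)$ be a compact metric space and let $\m$ be a finite Borel
measure on $X$ with full support. Let $E$ be a global perimeter minimizer in the
$N$-metric measure cone $C(X)$. Then
\begin{equation}\label{eq:Phi}
\Phi(r):=\frac{\Per(E;B_r(O))}{r^{N-1}}
\end{equation}
is non-decreasing on $(0,\infty)$. If $\Phi(r_1)=\Phi(r_2)$ for some
$0<r_1<r_2<\infty$, then there is $A\subset X$ such that
$$
E\cap U=C(A)\cap U\,,\qquad U:=B_{r_2}(O)\setminus\overline{B_{r_1}(O)}\,.
$$
If $\Phi$ is constant, then $E\setminus\{O\}=C(A)$ for some $A\subset X$. These
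identities hold up to $\m_C$-null sets in general, and exactly when $E=E^{(1)}$.
\end{theorem}

This contains \cite[Theorem 1.2]{FMS}, where $N\ge2$, the space $X$ is
$\RCD(N-2,N-1)$ with $\mathrm{diam}(X)\le\pi$ if $N=2$, and minimizers are
normalized by $E=E^{(1)}$. Indeed, the spaces considered there are proper, have
full support and give finite measure to balls. They also satisfy
$\mathrm{diam}(X)\le\pi$, by hypothesis if $N=2$ and by the Bonnet--Myers theorem
\cite{Sturm} if $N>2$. Hence they are compact and have finite measure.
\medskip

In $\R^N$ the statement is classical, see \cite[Chapter 5]{Giusti} and
\cite[Chapter 28]{Maggi}. Particular non-smooth cases appear in \cite{Ding,MS},
and a Weiss-type formula on $\RCD$ cones is proved in \cite{CZZ}.

The only earlier proof of the general $\RCD$ statement known to us is the one in
\cite{FMS}, which follows the Euclidean scheme of \cite{Mooney}. There $\chi_E$ is
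regularized by the heat flow and compared, at almost every radius, with a conical
extension. Traces, gluing of BV functions and the coarea formula lead to a
differential inequality with error terms. For the rigidity, the radial term is
passed to the limit by a joint lower semicontinuity lemma and identified by the
Gauss--Green formula. A separate argument, based on cut-and-paste formulas and on
differentiation of the perimeter measure, then shows that a set whose normal has
no radial component is a cone.

\subsection{The radial deformation}

We use none of these tools. Put $n:=N-1$ and, given radii $a<b$, put $q:=(a/b)^n$.
Consider the radial homeomorphism $T$ of the cone which is the dilation by $a/b$
on $B_a(O)$, is the identity outside $B_b(O)$, and is affine \emph{in the variable
$t^n$} in between. It multiplies the area of a hypersurface by at most $q$, $1+q$
and $1$ in the inner, middle and outer region, respectively. Therefore one expects
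$$
\Per(T(E);B_R(O))-\Per(E;B_R(O))\le q\,\Per(E;B_b(O))-\Per(E;B_a(O))
=a^n\big(\Phi(b)-\Phi(a)\big)
$$
for $R>b$. The left hand side is non-negative by minimality, and this is the
monotonicity. In the middle region the factor $1+q$ is attained only by
hypersurfaces tangent to the rays, and this gives the rigidity.

Since $T$ is bi-Lipschitz, the computation can be made on the Lipschitz functions
that define the perimeter, with nothing to glue and no differential inequality to
integrate. For the rigidity, we integrate the radial derivative of these functions
along rays \emph{before} passing to the limit, so that no unit normal is needed.
\medskip

The ingredients have classical antecedents. The map $T$ is a finite version of the
variation along the field $-\big(\max\{|z|,a\}^{-n}-b^{-n}\big)_+\,z$ in $\R^N$,
which is a standard way to prove monotonicity from the first variation formula;
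see \cite{Simon} for $n=2$, and compare \cite[Section 2]{Brendle}. Competitors
made of a slightly contracted copy of the minimizer and a thin conical collar are
used in \cite[Theorem 8.1]{CRS} and \cite[Lemma 7.1]{FRS} to find the sign of the
derivative of the monotone quantity. Controlling the difference of two spherical
slices by the increment of $\Phi$ is part of the Euclidean theory in
\cite[Chapter 5]{Giusti}. Finally, Proposition \ref{prop:pyth} is an elementary
pointwise counterpart of the tensorization theorems of \cite{APS,GH}, which we do
not use. The contribution of this note is to choose a finite deformation for which
one comparison proves the whole theorem, directly from the definition of perimeter.

\section{Preliminaries}\label{sec:prelim}

From now on $(X,\sfd,\m)$ and $N$ are as in Theorem \ref{thm:intro}, and
$n:=N-1>0$. The slope of a locally Lipschitz function $f$ on a metric space
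$(Y,\sfd_Y)$ is the Borel function
$$
\lip f(p):=\limsup_{p'\to p}\frac{|f(p')-f(p)|}{\sfd_Y(p',p)}\,,
$$
set equal to $0$ at isolated points.

\subsection{Metric-measure cones}

The cone $C(X)$ is $[0,\infty)\times X$ with $\{0\}\times X$ collapsed to a point
$O$. Its measure is $\m_C:=t^n\,\d t\otimes\m$, and its distance is given by
\begin{equation}\label{eq:dist}
\sfd_C^2\big((t,x),(s,y)\big)=(t-s)^2+4ts\,\sin^2\frac{\sfd(x,y)\wedge\pi}{2}\,.
\end{equation}
We abbreviate $B_r:=B_r(O)=\{t<r\}$. The closed balls $\overline{B_r}$ are compact,
and the spheres $\{t=r\}$ are $\m_C$-null. The dilation $(t,x)\mapsto(\lambda t,x)$
multiplies distances by $\lambda$ and measures by $\lambda^N$. Moreover, if
$\phi:[0,\infty)\to[0,\infty)$ is $L$-Lipschitz and $\phi(0)=0$, then
$\phi(t)\le Lt$, and \eqref{eq:dist} shows that
\begin{equation}\label{eq:radial}
(t,x)\mapsto(\phi(t),x)\quad\text{is $L$-Lipschitz on $C(X)$.}
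\end{equation}

Let $I\subset(0,\infty)$ be an open interval. We call a locally Lipschitz function
$f$ on $I\times X\subset C(X)$ \emph{radially $C^1$} if $\partial_tf$ exists and is
jointly continuous in $(t,x)$. Its \emph{tangential slope} is
$$
|\nabla^\top f|(t,x):=t^{-1}\lip\big(f(t,\cdot)\big)(x)\,,
$$
where the slope on the right is taken in $(X,\sfd)$.

\begin{proposition}[Slope in polar coordinates]\label{prop:pyth}
If $f$ is radially $C^1$ on $I\times X$, then at every point of $I\times X$
$$
(\lip f)^2=|\partial_tf|^2+|\nabla^\top f|^2\,.
$$
\end{proposition}

\begin{proof}
Fix $(t,x)$ and set $\alpha:=\partial_tf(t,x)$, $\beta:=|\nabla^\top f|(t,x)$ and
$\rho(y):=t\,\sfd(x,y)$. As $(h,y)\to(0,x)$, the continuity of $\partial_tf$ and
\eqref{eq:dist} give
\begin{align*}
f(t+h,y)-f(t,x)&=\alpha h+\big[f(t,y)-f(t,x)\big]+o(|h|)\,,\\
\sfd_C\big((t+h,y),(t,x)\big)&=(1+o(1))\sqrt{h^2+\rho(y)^2}\,.
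\end{align*}
The term in square brackets has modulus at most $(\beta+o(1))\rho(y)$. Hence
$\lip f(t,x)\le\sqrt{\alpha^2+\beta^2}$ by the Cauchy--Schwarz inequality.

If $\beta=0$, the opposite inequality follows by taking $y=x$. If $\beta>0$, up to
replacing $f$ by $-f$ there are points $y_j\to x$, $y_j\ne x$, with
$f(t,y_j)-f(t,x)=(\beta+o(1))\rho(y_j)$. Taking $h_j:=\alpha\rho(y_j)/\beta$, the
difference quotients of $f$ between $(t+h_j,y_j)$ and $(t,x)$ tend to
$\sqrt{\alpha^2+\beta^2}$.
\end{proof}

\subsection{Finite perimeter sets in cones}

Following \cite{Miranda}, the perimeter of a Borel set $E$ in an open set
$\Omega\subset C(X)$ is
\begin{equation}\label{eq:per}
\Per(E;\Omega):=\inf\left\{\liminf_{k\to\infty}\int_\Omega\lip f_k\,\d\m_C\ :\
f_k\in\mathrm{Lip}_{\rm loc}(\Omega),\ f_k\to\chi_E\text{ in }
L^1_{\rm loc}(\Omega)\right\}.
\end{equation}
In \cite{FMS} the functions $f_k$ are defined, and converge, on the whole space;
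all our arguments work unchanged with that convention. We will need nothing about
the perimeter beyond \eqref{eq:per}, not even that it is a measure.

Averaging over dilations shows that the infimum is attained by radially $C^1$
functions.

\begin{lemma}[Radial smoothing]\label{lem:smooth}
If $\Per(E;B_R)<\infty$, there are functions $f_k\in\mathrm{Lip}_{\rm loc}(B_R)$,
radially $C^1$ on $(0,R)\times X$, such that
$$
f_k\to\chi_E\ \text{ in }L^1_{\rm loc}(B_R)\,,\qquad
\int_{B_R}\lip f_k\,\d\m_C\to\Per(E;B_R)\,.
$$
\end{lemma}

\begin{proof}
For $u\in\mathrm{Lip}_{\rm loc}(B_R)$ and $0<\eps<1$ let
$$
u^\eps(t,x):=\frac1\eps\int_{1-\eps}^1u(\lambda t,x)\,\d\lambda
=\frac1{\eps t}\int_{(1-\eps)t}^t u(s,x)\,\d s\,,
$$
the second expression being valid for $t>0$. On each compact ball
$\overline{B_r}$, $r<R$, the function $u$ is Lipschitz. By the first expression,
$u^\eps$ is Lipschitz there too, and $u^\eps\to u$ uniformly there as $\eps\to0$.
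By the second expression, $u^\eps$ is radially $C^1$.

The difference quotients of $u$ are bounded on $\overline{B_r}$, so the reverse
Fatou lemma gives
$$
\lip u^\eps(t,x)\le\frac1\eps\int_{1-\eps}^1\lambda\,(\lip u)(\lambda t,x)\,
\d\lambda\,.
$$
Integrating over $B_R$ and scaling,
$$
\int_{B_R}\lip u^\eps\,\d\m_C
\le\frac1\eps\int_{1-\eps}^1\lambda^{-n}\int_{B_{\lambda R}}\lip u\,\d\m_C\,
\d\lambda
\le(1-\eps)^{-n}\int_{B_R}\lip u\,\d\m_C\,.
$$
By a diagonal argument there is a sequence $(u_k)$, admissible in \eqref{eq:per},
with $\int_{B_R}\lip u_k\,\d\m_C\to\Per(E;B_R)$. Set $f_k:=u_k^{\eps_k}$, where
$\eps_k\to0$ so fast that $f_k-u_k\to0$ locally uniformly. Then $f_k\to\chi_E$ in
$L^1_{\rm loc}(B_R)$ and $\limsup_k\int_{B_R}\lip f_k\,\d\m_C\le\Per(E;B_R)$. The
matching lower bound is \eqref{eq:per}.
\end{proof}

\section{Monotonicity Formula}

We now prove Theorem \ref{thm:intro}, in the following more precise form. The
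slices of a set $E\subset C(X)$ are denoted by $E_s:=\{x\in X:(s,x)\in E\}$.

\begin{theorem}[Monotonicity Formula]\label{thm:body}
Let $E\subset C(X)$ be a global perimeter minimizer and let $\Phi$ be defined by
\eqref{eq:Phi}.
\begin{itemize}
\item[(i)] If $0<a<R$, then $\Phi(a)\le\Phi(R)$.
\item[(ii)] If $0<a<R$, then for almost every $(s,s')\in(a,R)^2$
\begin{equation}\label{eq:quant}
\m(E_s\triangle E_{s'})^2\le 2\Big(\frac Ra\Big)^{N-1}\Phi(R)\,
\big(\Phi(R)-\Phi(a)\big)\,.
\end{equation}
\item[(iii)] If $\Phi$ is constant on $(r_1,r_2)$, where $0\le r_1<r_2\le\infty$,
and $U:=\{r_1<t<r_2\}$, then there is $A\subset X$ such that $E\cap U=C(A)\cap U$
up to an $\m_C$-null set. If $E=E^{(1)}$, then $A$ can be chosen so that the
equality is exact.
\end{itemize}
\end{theorem}

\begin{remark}
For given $a<R$, the proofs of (i) and (ii) use minimality only in the ball $B_R$.
Thus, if $E$ is minimizing in the balls $B_R$ with $R\le R_0$, the theorem holds
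for radii up to $R_0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:body}]
In step 1 we build the competitor and compute the energy of functions
approximating it. In step 2 minimality gives (i), together with a bound on a
non-negative defect. In step 3 the defect is shown to control the radial
derivative, which gives (ii). Step 4 deduces (iii).

Fix $0<a<R$ and let $(f_k)$ be given by Lemma \ref{lem:smooth} in $B_R$. By
Fubini's theorem, after passing to a subsequence there is a set $G\subset(0,R)$ of
full measure such that
\begin{equation}\label{eq:slices}
f_k(s,\cdot)\to\chi_{E_s}\quad\text{in }L^1(X,\m)\,,\qquad\text{for all }s\in G\,.
\end{equation}
Write $P(r):=\Per(E;B_r)$ and $J_k(r):=\int_{B_r}\lip f_k\,\d\m_C$. We may assume
that every $J_k(R)$ is finite. By Lemma \ref{lem:smooth} and by \eqref{eq:per}
with $\Omega=B_a$,
\begin{equation}\label{eq:J}
\lim_{k\to\infty}J_k(R)=P(R)\,,\qquad\liminf_{k\to\infty}J_k(a)\ge P(a)\,.
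\end{equation}

\textbf{Step 1. The competitor.}\\
Let $b\in(a,R)$ and $q:=(a/b)^n$. Define $T(t,x):=(\theta(t),x)$, where
$\theta\ge0$ is given by
$$
\theta(t)^n:=
\begin{cases}
q\,t^n & \text{if }0\le t\le a\,,\\
(1+q)\,t^n-a^n & \text{if }a\le t\le b\,,\\
t^n & \text{if }t\ge b\,.
\end{cases}
$$
The three formulas match at $t=a$ and at $t=b$, since $qb^n=a^n$. On each of the
three intervals $\theta$ is $C^1$, with derivative between two positive constants.
By \eqref{eq:radial}, applied to $\theta$ and $\theta^{-1}$, the map $T$ is a
bi-Lipschitz homeomorphism of $C(X)$. It is the identity outside $B_b$, so
$T(B_R)=B_R$ and $E\triangle T(E)\subset\overline{B_b}\subset B_R$.

For $t\notin\{0,a,b\}$ set
$$
v:=\Big(\frac\theta t\Big)^{n}\,,\qquad
w:=\Big(\frac\theta t\Big)^{n-1}\theta'=\frac{(\theta^n)'}{(t^n)'}\,.
$$
Viewing these as functions on the cone, we read off from the definition of
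$\theta$ that
\begin{equation}\label{eq:vw}
w=1+q\,\chi_{B_b}-\chi_{B_a}\,,\qquad
w-v=\Big(\frac at\Big)^{n}\chi_{B_b\setminus B_a}\,.
\end{equation}
In particular $0<v\le w$.

Let $g_k:=f_k\circ T^{-1}\in\mathrm{Lip}_{\rm loc}(B_R)$. The Jacobian of $T$ with
respect to $\m_C$ is $v\theta'$, by a change of variable in $t$. It is bounded, so
$g_k\to\chi_{T(E)}$ in $L^1_{\rm loc}(B_R)$. Away from the tip and from the spheres
of radii $\theta(a)$ and $b$, the function $g_k$ is radially $C^1$. Since
$g_k(\theta(t),x)=f_k(t,x)$, Proposition \ref{prop:pyth} gives, $\m_C$-a.e. in
$B_R$,
$$
(\lip g_k)^2\circ T=\frac{|\partial_tf_k|^2}{(\theta')^2}
+\frac{t^2}{\theta^2}\,|\nabla^\top f_k|^2\,.
$$
Changing variables, and using $v\theta'\,t/\theta=w$, we obtain
\begin{equation}\label{eq:energy}
\int_{B_R}\lip g_k\,\d\m_C=\int_{B_R}\sigma_k\,\d\m_C\,,\qquad
\sigma_k:=\sqrt{v^2|\partial_tf_k|^2+w^2|\nabla^\top f_k|^2}\,.
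\end{equation}

\textbf{Step 2. Monotonicity.}\\
Introduce the defect
$$
e_k:=w\lip f_k-\sigma_k\,,\qquad D_k:=\int_{B_R}e_k\,\d\m_C\,.
$$
Proposition \ref{prop:pyth} and $v\le w$ show that $e_k\ge0$. By \eqref{eq:vw},
\eqref{eq:energy} and $J_k(b)\le J_k(R)$,
$$
\int_{B_R}\lip g_k\,\d\m_C=J_k(R)+q\,J_k(b)-J_k(a)-D_k
\le(1+q)\,J_k(R)-J_k(a)-D_k\,.
$$
On the other hand, the minimality of $E$ and \eqref{eq:per} give
$$
P(R)\le\Per(T(E);B_R)\le\liminf_{k\to\infty}\int_{B_R}\lip g_k\,\d\m_C\,.
$$
Combining the last two displays with \eqref{eq:J}, we find
\begin{equation}\label{eq:key}
0\le\limsup_{k\to\infty}D_k\le q\,P(R)-P(a)\,.
\end{equation}
As $b\uparrow R$, the right hand side tends to $a^n\big(\Phi(R)-\Phi(a)\big)$. This
proves (i).
\medskip

\textbf{Step 3. Comparison of slices.}\\
By Proposition \ref{prop:pyth} and $0\le\sigma_k\le w\lip f_k$,
$$
w\,(w-v)\,|\partial_tf_k|^2\le(w^2-v^2)\,|\partial_tf_k|^2
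=(w\lip f_k)^2-\sigma_k^2\le2w\,e_k\lip f_k\,.
$$
On $B_b\setminus B_a$ we have $w-v=(a/t)^n\le1$, and therefore
$$
\Big(\frac at\Big)^{n}|\partial_tf_k|\le\sqrt{2\,e_k\lip f_k}
\qquad\m_C\text{-a.e. on }B_b\setminus B_a\,.
$$
Given $s,s'\in G\cap(a,R)$, take any $b\in(\max\{s,s'\},R)$; recall that $(f_k)$
and $G$ do not depend on $b$. Integrating along rays and using the Cauchy--Schwarz
inequality,
\begin{align*}
a^n\int_X|f_k(s,x)-f_k(s',x)|\,\d\m
&\le a^n\int_X\int_a^b|\partial_tf_k|\,\d t\,\d\m\\
&=\int_{B_b\setminus B_a}\Big(\frac at\Big)^{n}|\partial_tf_k|\,\d\m_C
\le\sqrt{2\,J_k(R)\,D_k}\,.
\end{align*}
We let $k\to\infty$. By \eqref{eq:slices}, \eqref{eq:J} and \eqref{eq:key},
$$
a^{2n}\,\m(E_s\triangle E_{s'})^2\le2\,P(R)\,\big(q\,P(R)-P(a)\big)\,.
$$
Letting $b\uparrow R$ gives \eqref{eq:quant}.
\medskip

\textbf{Step 4. Rigidity.}\\
Suppose that $\Phi$ is constant on $(r_1,r_2)$. Applying (ii) on an exhausting
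sequence of compact subintervals, we get $\m(E_s\triangle E_{s'})=0$ for almost
every $(s,s')\in(r_1,r_2)^2$. By Fubini's theorem there is $s$ such that $E$
coincides $\m_C$-a.e. in $U$ with the cone $K:=C(E_s)$.

It remains to get an exact equality when $E=E^{(1)}$. As $U$ is open,
$E^{(1)}\cap U=K^{(1)}\cap U$. Dilations preserve $K$, map balls to balls and
multiply $\m_C$ by a constant, so they preserve $K^{(1)}$. Hence
$K^{(1)}\setminus\{O\}=C(A)$ with $A:=\{x\in X:(1,x)\in K^{(1)}\}$, and
$E\cap U=C(A)\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The monotonicity is (i). If $\Phi(r_1)=\Phi(r_2)$, then $\Phi$ is constant on
$(r_1,r_2)$ by (i), and (iii) applies. If $\Phi$ is constant on $(0,\infty)$, apply
(iii) with $r_1=0$ and $r_2=\infty$.
\end{proof}

\begin{remark}
When $\Phi$ is constant, the density of $E$ at the tip is $\m(E_s)/\m(X)$, with $s$
as in step 4. So if $E=E^{(1)}$ and $\m_C(C(X)\setminus E)>0$, as is assumed in
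\cite{FMS}, then $O\notin E$ and $E=C(A)$.
\end{remark}

\end{document}
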